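# The simplex has the heaviest tails: a short proof by quantile functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eitan proved that, among centered convex bodies in $\mathbb R^n$, the simplex has the marginal with the largest ratio of $L_q$-norm to $L_p$-norm. We give a short new proof. The quantile functions of all marginals lie in a convex cone defined by two monotonicity conditions. A single first variation shows that every maximizer of the ratio on this cone comes from a simplex.

## 1. The theorem and earlier work

Fix $1<p<q<\infty$. A convex body $K\subset\mathbb R^n$ is *centered* if a uniform random point $X$ of $K$ has mean zero. Its *marginals* are the random variables $X\cdot\theta$ with $\theta\in S^{n-1}$. Put
$$
\alpha(K)=\max_{\theta\in S^{n-1}}\frac{\|X\cdot\theta\|_q}{\|X\cdot\theta\|_p}.
$$

**Theorem** (Eitan [2, Theorem 1]). *For every centered convex body $K\subset\mathbb R^n$ and every centered $n$-dimensional simplex $\Delta_n$,*
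$$
\alpha(K)\le\alpha(\Delta_n).
$$

**Earlier work.** The only earlier proof of the full statement that I know of is Eitan's. It has four ingredients:

1. a case analysis showing that $1,\ t,\ |t|^p,\ |t|^r\operatorname{sgn}t,\ |t|^q$ form a Chebyshev system when $p<r<q$;
2. an auxiliary extremal theorem for signed moments;
3. an intermediate value argument, which produces a simplex marginal sharing four generalized moments with the given marginal;
4. a count of the crossings of the two densities, using Brunn's principle.

Melbourne, Roysdon, Tang and Tkocz [6] gave a more direct crossing argument for the dimension-free, log-concave problem when one exponent equals $1$. It depends on that choice of exponent. Related log-concave problems are treated in [4, 7, 8] by the localization theorem of Fradelizi and Guédon [3], followed by a variational analysis of the remaining parameters.

**What is new.** The proof below needs no Chebyshev system, auxiliary extremal theorem, moment matching, comparison of densities or localization. Beyond elementary analysis, it uses Helly's selection theorem and the Brunn–Minkowski inequality [10]: $\operatorname{vol}^{1/n}$ is concave under Minkowski combinations of convex bodies. The key fact about the exponents is that, for $A,B>0$, the expression $A|x|^{q-2}-B|x|^{p-2}$ changes sign once as $|x|$ grows.

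The proof identifies the same one-parameter family of extremal marginals as [2]. It also gives the bound for a larger class of distributions, whose densities need not be unimodal. Section 2 contains the whole proof. Section 3 treats equality and obtains the other two theorems on convex bodies in [2] by the same argument.

**Credit for the setting.** Condition (1) below is the quantile form of the bi-$s^*$-concavity of Laha, Miao and Wellner [5], with $s^*=1/n$. That notion extends the bi-log-concavity of [1]. Optimizing over convex cones of quantile functions is an established method in statistics [9], and Zobel and Munk [11] study which shape constraints survive the averaging of quantile functions. A quantile parametrization is used to prove attainment in a supplement to [8], based on an argument of Grechuk. No result of these works is needed here.

## 2. The proof

For $n=1$ every convex body is a simplex. So let $n\ge2$ and put $\gamma=1-1/n$. Integrals without limits are over $(0,1)$.

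Let $\mathcal C$ be the set of continuous functions $Q:[0,1]\to\mathbb R$ with $\int Q=0$ that have a positive continuous derivative on $(0,1)$ such that
$$
u^{\gamma}Q'(u)\ \text{ is nondecreasing},\qquad (1-u)^{\gamma}Q'(u)\ \text{ is nonincreasing}. \tag{1}
$$
Clearly $\mathcal C$ is closed under sums and positive multiples. We shall maximize
$$
\rho(Q)=\|Q\|_q/\|Q\|_p
$$
over $\mathcal C$.

### Step 1. Quantile functions of marginals lie in $\mathcal C$

Let $F(t)=\mathbb P(X\cdot\theta\le t)$, considered on the range of $X\cdot\theta$. Apply the Brunn–Minkowski inequality to the parts of $K$ on either side of the hyperplanes $x\cdot\theta=t$. It shows that $F^{1/n}$ and $(1-F)^{1/n}$ are concave.

In the interior of the range, the normalized section volume $F'$ is positive and continuous. The two concavity statements say that $F'/F^\gamma$ is nonincreasing and $F'/(1-F)^\gamma$ is nondecreasing. Taking reciprocals gives (1) for the quantile function $Q=F^{-1}$. Under Lebesgue measure, $Q$ has the law of $X\cdot\theta$. Hence $Q\in\mathcal C$, and $\rho(Q)$ is the norm ratio of $X\cdot\theta$.

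For example, let $0\le s\le1$ and consider the first coordinate on the simplex
$$
\operatorname{conv}(0,\ e_1,\ se_1+e_2,\ \dots,\ se_1+e_n).
$$
The hyperplane $x_1=s$ cuts this simplex into two pyramids with a common base and heights $s$ and $1-s$. Therefore
$$
F(t)=s\Big(\frac ts\Big)^n\quad(0\le t<s),\qquad 1-F(t)=(1-s)\Big(\frac{1-t}{1-s}\Big)^n\quad(s<t\le1).
$$
After centering the simplex, the quantile function $Q_s\in\mathcal C$ of this marginal satisfies
$$
nQ_s'(u)=\max\big\{s^\gamma u^{-\gamma},\ (1-s)^\gamma(1-u)^{-\gamma}\big\}. \tag{2}
$$
All centered simplices are linear images of one another, so $\rho(Q_s)\le\alpha(\Delta_n)$. It thus suffices to show that $\rho$ attains its maximum on $\mathcal C$ at a multiple of some $Q_s$.

### Step 2. A maximizer exists

Take a maximizing sequence $P_k\in\mathcal C$, scaled so that $P_k'(1/2)=1$. By (1), $P_k'(u)$ lies between $(2u)^{-\gamma}$ and $(2-2u)^{-\gamma}$. Both bounds are positive and integrable.

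Helly's selection theorem, applied to the monotone functions $u^\gamma P_k'(u)$, gives a subsequence along which $P_k'$ converges pointwise. By dominated convergence it also converges in $L_1$. The limit is positive and has both monotonicity properties in (1), which together exclude jumps. Its mean-zero primitive $Q$ therefore belongs to $\mathcal C$. Along the subsequence $P_k\to Q$ uniformly, so $Q$ maximizes $\rho$.

### Step 3. The first variation

Let $Q$ be any maximizer and let $R\in\mathcal C\cup\{0\}$. Since $Q+\varepsilon R\in\mathcal C$ for $\varepsilon\ge0$,
$$
0\ge\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\rho(Q+\varepsilon R)=\int\psi(Q)\,R,
\qquad
\psi(x)=\operatorname{sgn}(x)\left(\frac{|x|^{q-1}}{\|Q\|_q^q}-\frac{|x|^{p-1}}{\|Q\|_p^p}\right),
$$
with equality for $R=Q$. Differentiation under the integral is valid because $Q$ and $R$ are bounded and $p>1$.

Put $m=\int\psi(Q)$ and $w(u)=\int_u^1(\psi(Q)-m)$, so that $w(0)=w(1)=0$. Since $\int R=0$, integration by parts gives
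$$
\int wR'\le0=\int wQ'. \tag{3}
$$

**Claim.** *The function $w$ has finitely many zeros, and $I=\{w<0\}$ is a nonempty interval.*

The function $\psi$ is continuous, and for $x\ne0$ we have $\psi'(x)=A|x|^{q-2}-B|x|^{p-2}$ with $A,B>0$. So $\psi$ strictly decreases on an interval $[-r,r]$ and strictly increases on either side of it. Hence $w'=m-\psi(Q)$ strictly increases on one interval and strictly decreases on either side of it.

In particular $w'$, and therefore $w$, has finitely many zeros. Since $\int wQ'=0$ and $Q'>0$, the set $I$ is nonempty.

If $I$ were not an interval, there would be points $0<u_1<u_2<u_3<1$ with $w(u_1)<0$, $w(u_2)\ge0$ and $w(u_3)<0$. By the mean value theorem, $w'$ would take the signs $-,+,-,+$ in this order. It would thus rise, fall and rise again, which is impossible. This proves the claim.

### Step 4. One test function

Put
$$
a=\inf_{u\in I}u^\gamma Q'(u),\qquad b=\inf_{u\in I}(1-u)^\gamma Q'(u),
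$$
and let $R$ be the mean-zero function with
$$
R'(u)=\max\{a\,u^{-\gamma},\ b\,(1-u)^{-\gamma}\}.
$$
The pair $(a,b)$ is a nonnegative multiple of $(s^\gamma,(1-s)^\gamma)$ for some $s\in[0,1]$. By (2), $R$ is then a nonnegative multiple of $Q_s$, so (3) applies to it. Now compare $R'$ with $Q'$.

- On $I$, we have $R'\le Q'$ by the definition of $a$ and $b$.
- To the left of $I$, condition (1) gives $u^\gamma Q'(u)\le a$, so $R'\ge Q'$.
- To the right of $I$, condition (1) gives $(1-u)^\gamma Q'(u)\le b$, so $R'\ge Q'$.

Thus $w\,(R'-Q')\ge0$ on all of $(0,1)$. By (3), its integral is at most zero. Since $w$ has finitely many zeros, $R'=Q'$ almost everywhere. Both $Q$ and $R$ have mean zero, so $Q=R$.

Every maximizer is therefore a positive multiple of some $Q_s$, and for this $s$,
$$
\alpha(K)\le\max_{\mathcal C}\rho=\rho(Q_s)\le\alpha(\Delta_n).\qquad\blacksquare
$$

## 3. Further consequences

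Nothing in this section is needed for the Theorem.

### Equality

Taking $K=\Delta_n$ in the last display gives
$$
\alpha(\Delta_n)=\max_{\mathcal C}\rho=\max_{0\le s\le1}\rho(Q_s).
$$
So if a marginal $X\cdot\theta$ of $K$ attains this value, its quantile function $Q$ is a multiple of some $Q_s$. This forces $K$ to be a union of two cones with a common base orthogonal to $\theta$, or a single such cone if $s\in\{0,1\}$.

To see this, write $K_t=K\cap\{x\cdot\theta\le t\}$, $t_0=Q(0)$ and $c=Q(s)$. Suppose $s>0$, and choose $v\in K$ with $v\cdot\theta=t_0$. For $0<\lambda\le1$, convexity gives
$$
v+\lambda(K_c-v)\subset K_{t_0+\lambda(c-t_0)}.
$$
By the formula for $F$ in Step 1, these two convex bodies have the same volume, so they coincide. Hence $K_c$ is a cone with apex $v$. The same argument applies to the other side when $s<1$.

### A larger class of distributions

We proved $\rho(Q)\le\alpha(\Delta_n)$ for all $Q\in\mathcal C$, and not only for marginals of convex bodies. For instance, (1) holds whenever $\log Q'$ is $\gamma$-Lipschitz. The corresponding densities can have any number of local maxima.

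### Other functionals

Steps 2–4 apply to any functional $\Phi$ on $\mathcal C$ with the following two properties.

- It is invariant under positive scaling and continuous under uniform convergence.
- At a maximizer $Q$, its derivative in direction $R$ is $\int\psi(Q)R$. Here $\psi$ is continuous and is successively strictly increasing, strictly decreasing and strictly increasing. Some of these pieces may be absent.

Such a functional attains its maximum, and does so only at multiples of the functions $Q_s$.

If the first increasing piece of $\psi$ is absent, then $s=0$. Indeed, $w'$ then cannot fall and afterwards rise. A point of $(0,1)$ to the left of $I$ would make $w'$ successively nonnegative, negative and positive, by the mean value theorem. So there is no such point, and Step 4 works with $a=0$.

This gives the remaining results of [2] on convex bodies.

**Isotropic bodies** [2, Theorem 3]. Let $k\in\{3,4\}$, and let $\phi\in C^k(\mathbb R)$ satisfy $\phi^{(k)}>0$. Take
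$$
\Phi(Q)=\int\phi\big(Q/\|Q\|_2\big).
$$
At a maximizer scaled so that $\|Q\|_2=1$, we have $\psi(x)=\phi'(x)-\lambda x$, where $\lambda=\int Q\,\phi'(Q)$. Its derivative $\phi''-\lambda$ is strictly convex if $k=4$ and strictly increasing if $k=3$, so $\psi$ has the required shape.

Hence, among isotropic convex bodies (mean zero and identity covariance), the simplex maximizes $\max_{\theta\in S^{n-1}}\mathbb E\,\phi(X\cdot\theta)$. For $k=3$ we have $s=0$, so equality forces $K$ to be a cone and the maximizing $\theta$ to be normal to a base.

**Signed moments** [2, Theorem 10]. Take
$$
\Phi(Q)=\|Q\|_p^{-q}\int|Q|^q\operatorname{sgn}Q.
$$
At a maximizer scaled so that $\|Q\|_p=1$, we have $\Phi(Q)\ge\Phi(Q_{1/2})=0$ and
$$
\psi(x)=q\big(|x|^{q-1}-\Phi(Q)\,|x|^{p-1}\operatorname{sgn}x\big).
$$
This function strictly decreases and then strictly increases. So the maximizers are exactly the positive multiples of $Q_0$. They correspond to centered cones, with $\theta$ the inner normal to a base. Replacing $\theta$ by $-\theta$ gives the same bound for the absolute value of the signed moment.

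## References

1. L. Dümbgen, P. Kolesnyk and R. A. Wilke, *Bi-log-concave distribution functions*, J. Statist. Plann. Inference 184 (2017), 1–17.
2. Y. Eitan, *The centered convex body whose marginals have the heaviest tails*, arXiv:2110.14382 (2021).
3. M. Fradelizi and O. Guédon, *A generalized localization theorem and geometric inequalities for convex bodies*, Adv. Math. 204 (2006), 509–529.
4. B. Grechuk and M. Zabarankin, *Sharp Chebyshev inequalities for log-concave densities and distribution functions*, arXiv:2612.03524 (2026).
5. N. Laha, Z. Miao and J. A. Wellner, *Bi-$s^*$-concave distributions*, arXiv:2006.03989 (2020).
6. J. Melbourne, M. Roysdon, C. Tang and T. Tkocz, *From simplex slicing to sharp reverse Hölder inequalities*, arXiv:2505.00944 (2025).
7. D. Murawski, *Comparing moments of real log-concave random variables*, arXiv:2211.05210 (2022).
8. I. Pinelis, *Exact bounds on the distribution function of isotropic log-concave distributions*, with Supplement A, arXiv:2610.10289 (2026).
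9. T. Rychlik, *Projecting Statistical Functionals*, Lecture Notes in Statistics 160, Springer, 2001.
10. R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
11. M. Zobel and A. Munk, *Structure preservation of 2-Wasserstein barycenters on the real line with applications to log-concave distributions*, arXiv:2611.30633 (2026).
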